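\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsfonts,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\renewcommand{\H}{\mathcal{H}}
\renewcommand{\O}{\mathcal{O}}
\newcommand{\mf}{\mathfrak}
\newcommand{\p}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}
\newcommand{\gr}{\operatorname{gr}}
\renewcommand{\subset}{\subseteq}
\renewcommand{\supset}{\supseteq}

\begin{document}

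\title{Singular Lie filtrations and weightings without cleanness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a real-analytic singular Lie filtration determines a canonical deformation space, a manifold with corners, along every closed analytic submanifold. This extends the construction of Loizides-Meinrenken for clean submanifolds. In the smooth category we show that such a space need not exist, and we determine exactly when their filtration is a weighting.
\end{abstract}
\maketitle

\section{Introduction}
A singular Lie filtration on a manifold $M$ is a sequence
\begin{equation}\label{eq:lie}
\mf{X}_M=\H_{-r}\supset\cdots\supset\H_{-1}\supset \H_0=0
\end{equation}
of locally finitely generated sheaves of modules of vector fields, satisfying $[\H_{-i},\H_{-j}]\subset\H_{-i-j}$. Such filtrations arise from bracket-generating families of vector fields, and they underlie the work of Androulidakis-Mohsen-Yuncken \cite{amy} on maximally hypo-elliptic operators. In the \emph{regular} case, where the $\H_{-i}$ come from subbundles, tangent groupoids were constructed by Choi-Ponge \cite{cp} and van Erp-Yuncken \cite{vey}, and deformation spaces along filtered submanifolds by Haj-Higson \cite{hh}.

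For a closed submanifold $N\subset M$, the filtration \eqref{eq:lie} defines a weighted order of vanishing along $N$, that is, a filtration $\C_{(\bullet)}$ of the sheaf of functions. Loizides-Meinrenken \cite{lm} proved that $\C_{(\bullet)}$ is a \emph{weighting} if $N$ is \emph{clean}, meaning that the spaces $T_mN+\H_{-i}|_m$ have constant dimension. A weighting has a smooth deformation space \cite{lm:wei}, from which it can be recovered. On this space the rescaled vector fields $t^iX$, for $X\in\H_{-i}$, extend to $t=0$.

Cleanness is a serious restriction. It fails for every $2$-sphere in a contact $3$-manifold, and it fails for the diagonal in $M\times M$ unless the filtration is regular. To our knowledge it has not been weakened since; see \cite{me,loi} for recent accounts of the subject. The closest results beyond the clean case concern the diagonal. Mohsen \cite{moh} constructed a tangent groupoid for arbitrary sub-Riemannian structures, on which the rescaled distance is continuous, and Le Breton \cite{leb} extended the construction to the units of a Lie groupoid. These spaces are locally compact, but in general they are not manifolds.

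In this article we remove the cleanness assumption. Let $d_N$ denote the distance to $N$ for the control metric of $\H_\bullet$. Our main result is the following (see Theorem \ref{th:main} and Proposition \ref{prop:properties}).
\bigskip

\noindent{\bf Theorem.} Let $M$ be a real-analytic manifold with an analytic singular Lie filtration $\H_\bullet$, and let $N\subset M$ be any closed analytic submanifold. Then there is a canonical manifold with corners $\D$, with interior $M\times(0,\infty)$, such that:
\begin{enumerate}
\item[(a)] for $X\in\H_{-i}$, the vector field $t^iX$ extends smoothly to $\D$;
\item[(b)] a smooth function $f$ lies in $\C_{(i)}$ if and only if $t^{-i}f$ extends smoothly to $\D$;
\item[(c)] $d_N/t$ extends to a continuous function on $\D$, proper over compact subsets of $M\times[0,\infty)$;
\item[(d)] over the open set where $N$ is clean, $\D$ is the part $t\ge0$ of the weighted deformation space.
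\end{enumerate}
\bigskip

The fiber of $\D$ over $(m,0)$ replaces the fiber of the weighted normal bundle. It is a union of orbits of the osculating group, all of which meet a fixed compact set. Dividing by the scaling of $t$, we also obtain a blow-up of $M$ along $N$, on which $d_N$ is a monomial times a positive continuous function.

For smooth data, we replace the hypothesis of \cite{lm} by a necessary and sufficient condition (see Theorem \ref{th:criterion} and Proposition \ref{prop:clean}).
\bigskip

\noindent{\bf Theorem.} Let $M$ be a smooth manifold with a singular Lie filtration, and $N$ any closed submanifold. Then $\C_{(\bullet)}$ is a weighting if and only if the spaces $\{d_mf\colon f\in\C_{(i)}\}$ have locally constant dimension along $N$. The deformation space of this weighting has property (c) if and only if $N$ is clean.
\bigskip

Two examples show the limits of these statements. Even for polynomial vector fields and $r=2$, the graded algebra of $\C_{(\bullet)}$ need not be generated in bounded degree (Example \ref{ex:roberts}). Thus one cannot ask for a weighting in the first theorem, and the algebra whose spectrum is used in \cite{hh,lm:wei} is not of finite type in general. Secondly, the first theorem is false for smooth data, already in the plane (Example \ref{ex:flat}).

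To construct $\D$, we show that $d_N$ is comparable to a root of a polynomial with analytic coefficients. We then principalize the ideal generated by the coefficients and their derivatives along the vector fields $t^iX$. On the resulting space, the rescaled root has limits at enough points of each orbit, and the flows carry this information to the remaining points. Resolution compatible with vector fields is a known technique; see for instance Belotto \cite{bel}. The idea of adapting an equivariant compactification to a subvariety is in the spirit of Tevelev \cite{tev}.

\section{Weightings and singular Lie filtrations}
Throughout, $M$ is a connected manifold of dimension $n$, and $N$ is a non-empty closed submanifold of positive codimension, with vanishing ideal $\I$. Estimates $f=O(g)$ are meant locally. Non-negative functions are \emph{comparable}, written $f\asymp g$, if $f=O(g)$ and $g=O(f)$.

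\subsection{Weightings}
We follow \cite{lm:wei}; the notion goes back to Melrose. A \emph{weighting along $N$} is a filtration of $C^\infty_M$ by ideals $\W_{(i)}$, with $\W_{(1)}=\I$, having the following local form. There are \emph{weighted coordinates} $x_a$, with weights $w_a\in\mathbb{Z}_{\ge0}$, such that $\W_{(i)}$ is generated by the monomials $x^s$ with $s\cdot w\ge i$. We allow the weights to depend on the component of $N$. Put $\|x\|=\max_{w_a>0}|x_a|^{1/w_a}$. By Taylor's theorem,
\begin{equation}\label{eq:taylor}
f\in\W_{(i)}\ \Leftrightarrow\ \p^sf|_N=0\text{ whenever }s\cdot w<i\ \Leftrightarrow\ f=O(\|x\|^i).
\end{equation}
We denote by $F_{-i}\subset TM|_N$ the joint kernel of the $dx_a$ with $w_a>i$, so that $F_0=TN$. The following fact is known \cite[Proposition 1.2.8]{bra}; see also \cite{loi}.

\begin{lemma}\label{lem:coord}
Let $\W$ be a weighting with weights $w_a$ at $m\in N$. Any coordinate system $y_a$ near $m$ with $y_a\in\W_{(w_a)}$ is a weighted coordinate system near $m$.
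\end{lemma}
\begin{proof}
The $y_a$ define a weighting $\W'$ along $N$ near $m$, with $\W'_{(i)}\subset\W_{(i)}$. For nearby $m'\in N$ and any $k$, the ideals $\W'_{(i)}+\I_{m'}^k\subset\W_{(i)}+\I_{m'}^k$ have the same finite codimension, so they are equal. Hence the Taylor series of $f\in\W_{(i)}$ at $m'$, in the coordinates $y_a$, has no terms of weight less than $i$. By \eqref{eq:taylor}, $f\in\W'_{(i)}$.
\end{proof}

Let $\delta^+_\W$ be the part $t\ge0$ of the weighted deformation space. This is a manifold with interior $M\times(0,\infty)$, whose boundary is the weighted normal bundle $\nu_\W\to N$. Its coordinates are $t$ and $\wt x_a=t^{-w_a}x_a$. For a vector field $X$ on $M$ and $i\ge0$,
\begin{equation}\label{eq:lift}
t^iX=\sum_a t^{i-w_a}(Xx_a)\,\frac{\p}{\p\wt x_a}.
\end{equation}
This extends smoothly to $\delta^+_\W$ if and only if $X$ has \emph{filtration degree $-i$}, that is, $X\W_{(k)}\subset\W_{(k-i)}$ for all $k$. In that case, the $a$-th coefficient restricts on the fiber $\nu_\W|_m$ to zero if $w_a<i$, to the constant $(Xx_a)(m)$ if $w_a=i$, and to a polynomial vanishing at the origin if $w_a>i$.

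\subsection{Singular Lie filtrations}
Fix a singular Lie filtration \eqref{eq:lie}, with $\H_{-i}=\mf X_M$ for $i>r$. Let $\C_{(i)}$ be the sheaf of smooth functions $f$ such that
\[ (X_1\cdots X_kf)|_N=0\quad\text{whenever }k\ge0,\ X_\nu\in\H_{-j_\nu},\ j_1+\cdots+j_k<i.\]
This is a multiplicative filtration by ideals, with $\C_{(1)}=\I$ and $\C_{(r+1)}\subset\I^2$. The sections of $\H_{-i}$ have filtration degree $-i$ for it.

Let $N^\circ\subset N$ be the set of points near which all the functions $m\mapsto\dim(T_mN+\H_{-i}|_m)$ are constant. Since these functions are lower semicontinuous and bounded, $N^\circ$ is open and dense in $N$. We call $N$ \emph{clean} if $N^\circ=N$.

\begin{theorem}[{\cite[Theorem 4.1]{lm}}]\label{th:lm}
Near $N^\circ$, the filtration $\C_{(\bullet)}$ is a weighting, with $F_{-i}|_m=T_mN+\H_{-i}|_m$.
\end{theorem}

The \emph{osculating group} $P_m$ is the simply connected Lie group of the nilpotent Lie algebra $\mf p_m=\bigoplus_{i=1}^r\H_{-i}/(\H_{-i+1}+\I_m\H_{-i})$; see \cite[Section 6]{lm}.

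\subsection{The control distance}
Choose a \emph{generating family}: a locally finite family $X_\alpha\in\H_{-j_\alpha}(M)$, with $1\le j_\alpha\le r$, such that those with $j_\alpha\le i$ generate $\H_{-i}$. In local arguments only finitely many members occur. A \emph{control} is a family $u$ of bounded measurable functions $u_\alpha$ on $[0,1]$, and its size is
\[ \|u\|=\sup_\alpha\|u_\alpha\|_\infty^{1/j_\alpha}.\]
Let $d(x,y)$ be the infimum of $\|u\|$ over the paths from $x$ to $y$ with $\dot\gamma=\sum u_\alpha X_\alpha$. This is a metric, and in local coordinates $C^{-1}|x-y|\le d(x,y)\le C|x-y|^{1/r}$. Put $d_N=d(\cdot,N)$. Different generating families give comparable functions $d_N$.

For constant $u$ write $E(x,u)=\exp(\sum u_\alpha X_\alpha)x$, so that $d(x,E(x,u))\le\|u\|$. By the theorem of Nagel-Stein-Wainger \cite{nsw}, constant controls suffice. That is, every point has a neighborhood $U$ and a constant $C$ such that any $x,y\in U$ satisfy $y=E(x,u)$ for some constant $u$ with $\|u\|\le Cd(x,y)$. In particular, every $x$ near a given point of $N$ may be written as
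\begin{equation}\label{eq:nsw}
x=E(m,u),\qquad m\in N,\quad d_N(x)\le\|u\|\le C\,d_N(x),
\end{equation}
with $m$ close to $x$. For $N$ a point, the next lemma is classical \cite{bellaiche}.

\begin{lemma}\label{lem:metric}
A smooth function $f$ lies in $\C_{(i)}$ if and only if $f=O(d_N^i)$.
\end{lemma}
\begin{proof}
For $m\in N$ we have
\[ f(E(m,u))=\sum_{k<i}\frac1{k!}\Big(\sum_\alpha u_\alpha X_\alpha\Big)^kf(m)+O(|u|^i).\]
If $f\in\C_{(i)}$, the monomials of weight less than $i$ are absent. The right hand side is then $O(\|u\|^i)$, and \eqref{eq:nsw} applies.

Conversely, suppose $f=O(d_N^i)$, and let $X_\nu\in\H_{-j_\nu}$. The function $f(\exp(v_kX_k)\cdots\exp(v_1X_1)m)$ of $v\in\R^k$ is $O(\max_\nu|v_\nu|^{i/j_\nu})$. If $\sum j_\nu<i$, its Taylor coefficient at $v_1\cdots v_k$ must vanish. This coefficient is $X_1\cdots X_kf(m)$.
\end{proof}

\section{Weightings beyond clean submanifolds}

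\subsection{Coordinates at clean points}
Let $m\in N^\circ$. Choose a set $A$ of indices such that, for all $i\ge1$, the $X_\alpha$ with $\alpha\in A$ and $j_\alpha=i$ give a basis of $F_{-i}/F_{-i+1}$ at $m$. Then $E$ restricts to a local diffeomorphism $E_A$ from $N\times\R^A$ to $M$, near $(m,0)$. Give $N\times\R^A$ the weighting along $N$ for which $u_\alpha$ has weight $j_\alpha$.

\begin{lemma}\label{lem:box}
The map $E_A$ identifies this weighting with $\C_{(\bullet)}$. In any weighted coordinates near $m$, we have $d_N\asymp\|x\|$.
\end{lemma}
\begin{proof}
Let $x_a$ be weighted coordinates for $\C_{(\bullet)}$. By Lemma \ref{lem:metric}, $\|x\|=O(d_N)$, hence $x_a\circ E_A=O(\|u\|^{w_a})$. The two weightings have the same weights, so Lemma \ref{lem:coord} proves the first claim. It follows that $d_N\circ E_A\le\|u\|=O(\|x\|\circ E_A)$.
\end{proof}
In particular, if all the data are analytic, there are analytic weighted coordinates near $m$.

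\subsection{The criterion}
For $m\in N$ and $i\ge1$ let $e_i(m)=\dim\{d_mf\colon f\in\C_{(i)}\}$.

\begin{theorem}\label{th:criterion}
For any closed submanifold $N$, the filtration $\C_{(\bullet)}$ is a weighting if and only if the functions $e_2,\ldots,e_r$ are locally constant on $N$.
\end{theorem}
\begin{proof}
For a weighting, $e_i$ is the number of weights $w_a\ge i$, so the condition is necessary. Suppose it holds, and let $m\in N$. Note that $e_1$ is the codimension of $N$, and that $e_{r+1}=0$. Choose coordinates $x_a\in\C_{(w_a)}$ near $m$ such that, for each $i\ge1$, the $d_mx_a$ with $w_a\ge i$ are a basis of $\{d_mf\colon f\in\C_{(i)}\}$. They define a weighting $\W$ along $N$ near $m$, and $\W_{(i)}\subset\C_{(i)}$ by multiplicativity.

Let $m'\in N^\circ$ be close to $m$. Near $m'$ the filtration $\C_{(\bullet)}$ is a weighting, and its weights are the $w_a$ because $e_i(m')=e_i(m)$. By Lemma \ref{lem:coord}, it agrees with $\W$ near $m'$. Hence, for $f\in\C_{(i)}$ and $s\cdot w<i$, the derivative $\p^sf$ vanishes on $N^\circ$. By density it vanishes on $N$, so $f\in\W_{(i)}$.
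\end{proof}

\subsection{Examples}
\begin{example}
If $r=2$, then $\C_{(2)}$ consists of the $f\in\I$ whose differential annihilates $F_{-1}$ over $N^\circ$. Hence $\C_{(\bullet)}$ is a weighting exactly when $F_{-1}$ extends from $N^\circ$ to a subbundle over $N$.

For arbitrary $r$, suppose that $\H_\bullet$ is analytic and that $N$ is a connected analytic hypersurface. Let $w$ be minimal such that $\H_{-w}$ is not everywhere tangent to $N$. A local defining function of $N$ lies in $\C_{(w)}$, and $\H_{-w}$ is transverse to $N$ on a dense set. Thus $e_i=1$ for $i\le w$ and $e_i=0$ for $i>w$, and $\C_{(\bullet)}$ is always a weighting.
\end{example}

\begin{example}
For $r\ge3$ it is not enough that the bundles $F_{-i}$ extend. Let $N$ be the $x$-axis in $\R^3$, let $r=3$, and let $\H_{-1}=\H_{-2}$ be generated by $X=x\p_y+y\p_z$. Over $x\ne0$, the bundles $F_{-1}=F_{-2}$ are spanned by $\p_x,\p_y$. Write $f\in\I$ as $f_1(x)y+f_2(x)z+f_3(x)y^2+\cdots$. The conditions $Xf|_N=X^2f|_N=0$ for $f\in\C_{(3)}$ say that $f_1=0$ and $f_2=-2xf_3$. So $e_3=1$ for $x\neq0$, but $e_3(0)=0$.
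\end{example}

For a weighting of order $r$, the associated graded algebra is generated in degrees $\le r$. The next example shows how far this can fail for $\C_{(\bullet)}$.

\begin{example}\label{ex:roberts}
Let $M=\R^3_x\times\R^4_y$ and $N=\{y=0\}$. Let $r=2$, with $\H_{-1}$ generated by
\[ X=x_1^3\,\p_{y_1}+x_2^3\,\p_{y_2}+x_3^3\,\p_{y_3}+(x_1x_2x_3)^2\,\p_{y_4}.\]
By Roberts' counterexample to Hilbert's fourteenth problem \cite{rob} (see \cite{df} for this formulation), the kernel $\R[x,y]^X$ of $X$ is not a finitely generated algebra. We claim that the stalk of $\gr\C=\bigoplus_i\C_{(i)}/\C_{(i+1)}$ at $0$ is not generated in bounded degree.

Near a point with $x\neq0$, choose fiber coordinates $\eta_1,\ldots,\eta_4$, linear in $y$, with $X=\p_{\eta_1}$. These are weighted coordinates of weights $1,2,2,2$. By density of such points, we obtain three facts. Functions in $\C_{(i)}$ vanish on $N$ to order at least $i/2$. For $f\in\C_{(2k)}$, the Taylor term $f_k$ of degree $k$ in $y$ satisfies $Xf_k=0$. Finally, every function homogeneous of degree $k$ in $y$ and annihilated by $X$ lies in $\C_{(2k)}$. Hence the map given by $f\mapsto f_k$ in degree $2k$, and by zero in odd degrees, is a surjective algebra morphism from the stalk of $\gr\C$ onto $C^\infty_{N,0}[y]^X$.

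If the stalk were generated in degrees $\le2k$, then $C^\infty_{N,0}[y]^X$ would be generated by elements of degree $\le k$ in $y$. Now $X$ preserves the grading for which $x_1,x_2,x_3,y_1,y_2,y_3,y_4$ have degrees $1,1,1,3,3,3,6$. Taking homogeneous components of Taylor series, we see that $\R[x,y]^X$ would also be generated by its elements of degree $\le k$ in $y$. These form a finitely generated $\R[x]$-module, contradicting Roberts' theorem.
\end{example}

\section{Deformation spaces}
In this section the data are smooth. On $M\times(0,\infty)$, with $t$ the second coordinate, put
\[ \phi=d_N/t.\]

\subsection{Definitions}
\begin{definition}\label{def:def}
A \emph{deformation space} for $(M,\H_\bullet,N)$ is a manifold with corners $\D$, with a smooth map $\pi\colon\D\to M\times[0,\infty)$, satisfying the following conditions.
\begin{enumerate}
\item[(D1)] $\pi$ identifies the interior of $\D$ with $M\times(0,\infty)$. In local boundary coordinates $s_1,\ldots,s_l$, the function $t$ is a positive smooth function times $s_1^{k_1}\cdots s_l^{k_l}$, with integers $k_\nu\ge1$.
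\item[(D2)] For $X\in\H_{-i}$, the vector field $t^iX$ extends smoothly to $\D$, tangent to the boundary faces. The action $(x,t)\mapsto(x,\lambda t)$ of $\R_{>0}$ extends smoothly to $\D$.
\item[(D3)] $\phi$ extends to a continuous function on $\D$, and the map $(\pi,\phi)\colon\D\to M\times[0,\infty)^2$ is proper.
\end{enumerate}
\end{definition}

Suppose $Y$ satisfies (D1) and (D2). A \emph{trajectory} of a control $u$ in $Y$ is a solution of $\dot\gamma=\sum u_\alpha t^{j_\alpha}X_\alpha$. At an interior point $y$, the value $\phi(y)$ is the infimum of $\|u\|$ over trajectories from $y$ to $N\times(0,\infty)$. Let $S$ be the closure of $N\times(0,\infty)$ in $Y$. For $y\in\p Y$, let $\phi_-(y)$ and $\phi_+(y)$ be the lower and upper limits of $\phi$ at $y$ from the interior. The following lemma reduces continuity of $\phi$ to continuity along $S$.

\begin{lemma}\label{lem:cont}
Suppose $Y$ satisfies (D1) and (D2). Suppose also that for all $R>0$ and all compact $K\subset M\times[0,\infty)$, the set of interior points in $\pi^{-1}(K)$ with $\phi\le R$ has compact closure.
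\begin{enumerate}
\item[(a)] If $y\in\p Y$ and $\phi_-(y)<\infty$, then a trajectory of a control with $\|u\|\le\phi_-(y)$ joins $y$ to $S$.
\item[(b)] If $\phi_+=0$ on $S\cap\p Y$, then $\phi$ extends to a continuous map $Y\to[0,\infty]$ with zero set $S$, and $\{\phi<\infty\}$ is a deformation space.
\end{enumerate}
\end{lemma}
\begin{proof}
(a) Let $\lambda=\phi_-(y)$ and $\pi(y)=(m,0)$. Choose interior points $y_k\to y$, and trajectories $\gamma_k$ from $y_k$ to $N\times(0,\infty)$, with controls $u_k$ satisfying $\|u_k\|\to\lambda$. The projections of the $\gamma_k$ to $M$ shrink to $m$, so only finitely many $X_\alpha$ are involved. Since $\phi\le\|u_k\|$ along $\gamma_k$, the $\gamma_k$ stay in a compact subset of $Y$. After passing to a subsequence, they converge uniformly to a path $\gamma$, and the $u_k$ converge in the weak-$*$ topology to a control $u$ with $\|u\|\le\lambda$. The differential equation is linear in the control, so $\gamma$ is a trajectory of $u$. It joins $y$ to $S$.

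(b) For $y$ and $u$ as in (a), the time-one map $\Theta$ of $u$ is defined and continuous near $y$, and it preserves the interior. By the triangle inequality, $\phi\le\lambda+\phi\circ\Theta$ at interior points. Since $\Theta(y)\in S\cap\p Y$, this gives $\phi_+(y)\le\lambda=\phi_-(y)$. If $\phi_-(y)=\infty$ the same inequality is trivial. Thus $\phi$ has a limit at every boundary point, and the extension is continuous. Its zero set is $S$ by (a). The set $\{\phi<\infty\}$ is open and invariant under scaling, and the properness in (D3) follows from the compactness assumption.
\end{proof}

The hypotheses of the lemma depend only on the comparability class of $d_N$. Hence Definition \ref{def:def} is independent of the generating family.

\subsection{Properties}
\begin{proposition}\label{prop:properties}
Let $\D$ be a deformation space.
\begin{enumerate}
\item[(a)] A function $f\in C^\infty(U)$ lies in $\C_{(i)}$ if and only if $t^{-i}f$ extends smoothly to $\pi^{-1}(U\times[0,\infty))$.
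\item[(b)] For $m\in N$, the group $P_m$ acts on $\D_m=\pi^{-1}(m,0)$, with generating vector fields $t^iX$ for $X\in\H_{-i}$. Every orbit meets the compact set $S\cap\D_m$.
\item[(c)] The quotient $B=(\D-S)/\R_{>0}$ is a manifold with corners with interior $M-N$, and the induced smooth map $B\to M$ is proper. There is a smooth function $\tau$ on $B$, locally monomial as in (D1), such that $d_N/\tau$ extends to a positive continuous function on $B$, and $\tau^iX$ extends smoothly to $B$ for all $X\in\H_{-i}$.
\end{enumerate}
\end{proposition}
\begin{proof}
(a) If $f\in\C_{(i)}$, then $\pi^*f=O(t^i\phi^i)=O(t^i)$ by Lemma \ref{lem:metric}. By Taylor's theorem, applied to one boundary coordinate at a time, $\pi^*f$ is divisible by $t^i$. Conversely, if $t^{-i}f$ extends, then by (D3) it is bounded on $\{\phi\le1\}$ over compact sets. Taking $t=d_N(x)$ gives $f=O(d_N^i)$.

(b) The flow of $t^iX$ preserves $\D_m$. It changes $\phi$ by a bounded amount in bounded time, so it is complete on $\D_m$ by (D3). If $X\in\H_{-i+1}+\I_m\H_{-i}$, then $t^iX$ vanishes at all points of $\D_m$. The orbits of these flows in $\D_m$ are immersed submanifolds \cite{sus}. On each of them $\mf p_m$ acts by complete vector fields, and this integrates to a transitive action of $P_m$ \cite{pal}. Trajectories stay within orbits, so the last claim follows from Lemma \ref{lem:cont}(a).

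(c) On $\D-S$, the function $\phi$ is positive, continuous and homogeneous of degree $-1$. Hence the action is free and proper, and $\D-S\to B$ is a principal $\R_{>0}$-bundle. Choose a smooth section $\sigma$, and put $\tau=t\circ\sigma$. Then $d_N/\tau=\phi\circ\sigma$, and $\tau^iX$ is the projection to $B$ of the restriction of $t^iX$ to the section. Each orbit meets $\{\phi=1\}$, where $t=d_N$. By (D3), this level set is proper over $M$, hence so is $B$.
\end{proof}

\subsection{The clean case}
The next result explains the role of cleanness, and shows that Definition \ref{def:def} extends the construction of \cite{lm}.

\begin{proposition}\label{prop:clean}
The submanifold $N$ is clean if and only if there is a weighting $\W$ along $N$ for which $\delta^+_\W$ is a deformation space. In this case $\W_{(\bullet)}=\C_{(\bullet)}$.
\end{proposition}
\begin{proof}
Suppose $N$ is clean, and take $\W=\C$. Then $\delta^+_\W$ satisfies (D1) and (D2). By Lemma \ref{lem:box}, $\phi$ is comparable to $\|\wt x\|$, uniformly over a neighborhood of any point of $N$. So Lemma \ref{lem:cont}(b) applies, and $\phi$ is finite everywhere.

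Conversely, suppose $\delta^+_\W$ is a deformation space. Then $\W=\C$ by Proposition \ref{prop:properties}(a). In particular $\H_{-i}|_m\subset F_{-i}|_m$ for $m\in N$. The set $S$ meets $\nu_\W|_m$ only at the origin, so $P_m$ acts transitively on this fiber. Hence the values of the vector fields $t^iX$ at the origin span its tangent space. By \eqref{eq:lift}, this means that $\H_{-i}|_m$ maps onto $(F_{-i}/F_{-i+1})|_m$ for all $i\geq 1$. By induction, $T_mN+\H_{-i}|_m=F_{-i}|_m$, which has locally constant dimension.
\end{proof}

\subsection{Examples}
Let $N$ be the $x$-axis in $\R^2$, and let $r=2$. Take the generating family $h(x)\p_y$ in degree $1$ and $\p_x,\p_y$ in degree $2$, where $h$ vanishes only at $0$. Then $\C_{(i)}=\I^i$ is a weighting, but $N$ is not clean.

\begin{example}
Let $h(x)=x$. Define $\D=[0,\infty)\times[0,\pi]\times\R$, with coordinates $R,\theta,\eta$, by
\[ x=R\cos\theta,\qquad t=R\sin\theta,\qquad y=tR\eta.\]
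Then $tx\p_y=\cos\theta\,\p_\eta$ and $t^2\p_y=\sin\theta\,\p_\eta$, and one checks that $t^2\p_x$ and the scaling action extend as well. The definition of $d$ gives
\[ d_N|x|+d_N^2\le|y|\le d_N|x|+d_N^2+d_N^3.\]
Dividing by $tR$, we see that (D3) holds, with boundary values determined by $\phi|\cos\theta|+\phi^2\sin\theta=|\eta|$. The fiber over the non-clean point is a strip, whose orbits are the lines of constant $\theta$.
\end{example}

\begin{example}\label{ex:flat}
Let $h(x)=e^{-1/x^2}$. We claim that there is no deformation space. Suppose $\D$ is one. Take $x_k\to0$ with $x_k\ne0$, and put $t_k=h(x_k)$. By (D3), a subsequence of the points $(x_k,0,t_k)$ converges to some $z\in\D$, with $\phi(z)=0$.

The time-one flow of $V=t^2\p_y$ takes these points to $(x_k,t_k^2,t_k)$. For large $k$, a path of size $\epsilon\le t_k$ starting at $(x_k,t_k^2)$ stays in the region $h\le2t_k$, so it changes $y$ by at most $3\epsilon t_k$. Hence $\phi(x_k,t_k^2,t_k)\ge1/3$. It follows that $z$ is not a fixed point of the flow, that is, $V(z)\neq0$.

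Since $th\p_y=(h/t)V$ is also smooth on $\D$, the function $h/t$ extends smoothly near $z$, with value $1$ at $z$. But the pullback of $h$ vanishes to infinite order at $z$. Hence so does $t$, contradicting (D1).
\end{example}

\section{Deformation spaces from analytic singular Lie filtrations}
From now on $M$ and $N$ are real-analytic. We assume that $\H_\bullet$ is \emph{analytic}, that is, given by locally finitely generated sheaves of modules of analytic vector fields over the sheaf $\O_M$ of analytic functions. The same notation is used for the $C^\infty_M$-modules that they generate.

\begin{theorem}\label{th:main}
Let $\H_\bullet$ be an analytic singular Lie filtration on $M$, and let $N$ be any closed analytic submanifold. Then $(M,\H_\bullet,N)$ has a canonical deformation space $\D$. Over the complement of $N-N^\circ$, the identity map of the interiors extends to a diffeomorphism between $\D$ and $\delta^+_\W$, where $\W$ is the weighting of Theorem \ref{th:lm}.
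\end{theorem}

Here `canonical' means that $\D$ depends only on the triple $(M,\H_\bullet,N)$, once an algorithm for principalization is fixed. In particular, analytic isomorphisms of triples lift to the deformation spaces. We do not claim that $\D$ is minimal, or that it commutes with restriction to arbitrary open subsets.

\subsection{Tools from analytic geometry}\label{subsec:tools}
We will use three standard results on real-analytic manifolds.
\begin{enumerate}
\item[(i)] Cartan's Theorems A and B \cite{car,gra}. The stalks of a coherent sheaf are generated by global sections, and a surjection of coherent sheaves is surjective on global sections.
\item[(ii)] The ideal sheaf generated by an arbitrary family of global analytic functions is locally generated by finitely many of them. This follows from Frisch's theorem \cite{fri} that the ring of germs of analytic functions along a compact cube is Noetherian.
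\item[(iii)] Canonical principalization \cite{bm,wlo}. Let $\J$ be a coherent ideal on $Y$, non-zero on every component. There is a proper analytic map $\wt Y\to Y$ from a manifold, an isomorphism outside the zero set of $\J$, such that $\J\O_{\wt Y}$ is locally generated by a monomial in suitable coordinates. Over relatively compact open sets it is a finite sequence of blow-ups with smooth centers, and this sequence is compatible with local analytic isomorphisms preserving $\J$.
\end{enumerate}
In (iii), an analytic vector field $Z$ with $Z\J\subset\J$ lifts to $\wt Y$. Indeed, its local flow preserves $\J$, so $Z$ is tangent to each successive center. Also, an analytic arc not contained in the zero set of $\J$ lifts to an analytic arc in $\wt Y$, since this is true for each blow-up.

The sheaves $\H_{-i}$ need not have finitely many global generators. The following substitute is sufficient for our purposes.

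\begin{lemma}\label{lem:finite}
Let $V$ be $TM$ or the trivial line bundle, and let $\F$ be a coherent subsheaf of the sheaf of analytic sections of $V$. There are global sections $\sigma_1,\ldots,\sigma_k$ of $\F$ such that every local section of $\F$ is a combination of the $\sigma_j$ with locally bounded Borel coefficients.
\end{lemma}
\begin{proof}
We may assume $\F\ne0$. Let $\Sigma$ be the unit sphere bundle of $V^*$ for an analytic metric. The sections of $\F$, viewed as functions on $\Sigma$, generate a coherent ideal. Let $\wt\Sigma\to\Sigma$ be its principalization. The pullback of the ideal is a line bundle, generated by the sections $\wt\sigma$ induced by $\sigma\in\F$. The value of $\wt\sigma$ at a point over $x\in M$ depends only on the class of $\sigma$ in $\F_x/\I_x\F_x$.

Suppose $\sigma_1,\ldots,\sigma_j$ have been chosen, and let $\Lambda_j\subset\wt\Sigma$ be the common zero set of $\wt\sigma_1,\ldots,\wt\sigma_j$. Stratify this analytic set by a locally finite family of connected analytic submanifolds, and pick a point in each stratum. Since $\wt\Sigma\to M$ is proper, these points lie over a closed discrete subset of $M$, with finitely many over each point. By Theorem B there is a global section $\sigma_{j+1}$ such that $\wt\sigma_{j+1}$ is non-zero at all of them. Then $\dim\Lambda_{j+1}<\dim\Lambda_j$, so $\Lambda_k=\emptyset$ for some $k$.

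By properness, every local section $\sigma$ now satisfies $|\xi(\sigma)|\le C\max_j|\xi(\sigma_j)|$ for all $\xi\in V^*$, locally on $M$. By duality, $\sigma(x)$ is a combination of the $\sigma_j(x)$ with locally bounded coefficients. The coefficients of least Euclidean norm are Borel functions of $x$.
\end{proof}

Apply the lemma to each $\H_{-i}$, and assign degree $i$ to the resulting vector fields. Together with their iterated brackets of total degree at most $r$, they form a finite generating family of an analytic singular Lie filtration $\H'_\bullet\subset\H_\bullet$. We have $\H'_{-i}|_x=\H_{-i}|_x$ for all $x$, and the two filtrations give comparable functions $d_N$.

\subsection{Gauges}
A \emph{gauge} is a continuous function $\rho\colon M\to[0,\infty)$ with $\rho\asymp d_N$. An \emph{equation} is a finite sequence $(b_0,\ldots,b_k)$ of analytic functions on $M$ such that
\begin{equation}\label{eq:equation}
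b_0+b_1\rho+\cdots+b_k\rho^k=0
\end{equation}
for some gauge $\rho$. Let $\mf z$ be the set of analytic vector fields $Z$ on $M$ with the following property: near each point of $N$ there is a constant $C$ such that $d_N\circ\exp(sZ)\le C\,d_N$ for all sufficiently small $|s|$.

These notions depend only on the comparability class of $d_N$. In the next two proofs we may therefore replace $\H_\bullet$ by $\H'_\bullet$, and assume that the generating family $X_1,\ldots,X_p$ is finite and analytic.

\begin{lemma}\label{lem:equation}
There is an equation whose coefficients are not all zero.
\end{lemma}
\begin{proof}
Lemma \ref{lem:finite}, applied to the analytic ideal of $N$, gives an analytic map $g\colon M\to\R^q$ such that $|g|$ is comparable to the Riemannian distance from $N$. In particular $d_N=O(|g|^{1/r})$. Let $\mathcal P$ be the space of polynomial maps $\R^p\to\R^q$ of degree less than $r$. Define an analytic map $G\colon M\to\mathcal P$ by
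\[ G_x(u)=\sum_{k<r}\frac1{k!}\Big(\sum_\alpha u_\alpha X_\alpha\Big)^kg(x).\]
For small $u$ we have
\begin{equation}\label{eq:remainder}
g(E(x,u))=G_x(u)+O(\|u\|^r).
\end{equation}
For $P\in\mathcal P$ put
\[ \mu(P)=\min_{u\in\R^p}\ \max\big(\|u\|,\,|P(u)|^{1/r}\big).\]
The minimum is attained in the ball $\|u\|\le|P(0)|^{1/r}$, so $\mu$ is continuous. By the Tarski-Seidenberg theorem it is semi-algebraic.

We claim that $\rho(x)=\mu(G_x)$ is a gauge. It is continuous with zero set $N$, so it suffices to consider $x$ near a point of $N$. By \eqref{eq:nsw} there is $u$ with $E(x,u)\in N$ and $\|u\|=O(d_N(x))$. Then \eqref{eq:remainder} gives $\rho=O(d_N)$. Conversely, let $u$ realize the minimum, and put $x'=E(x,u)$. By \eqref{eq:remainder}, $|g(x')|=O(\rho(x)^r)$. Hence $d_N(x)\le\|u\|+d_N(x')=O(\rho(x))$.

The graph of $\mu$ is defined by sign conditions on finitely many polynomials $A_j(P,\lambda)$. For each $P$, one of the $A_j(P,\cdot)$ is a non-zero polynomial vanishing at $\mu(P)$; otherwise the graph would contain a vertical segment. Take the product of those $A_j(G_x,\lambda)$ that are not identically zero on $M\times\R$. This is a polynomial in $\lambda$ with analytic coefficients, and it vanishes at $\lambda=\rho(x)$. It is non-zero since $M$ is connected.
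\end{proof}

The vector fields in $\mf z$ are needed only to prevent superfluous blow-ups over $N^\circ$.

\begin{lemma}\label{lem:z}
The vector fields in $\mf z$ have filtration degree $0$ for $\C_{(\bullet)}$. At every $m\in N^\circ$, their values span $T_mN$.
\end{lemma}
\begin{proof}
Let $Z\in\mf z$ and $f\in\C_{(i)}$. By Lemma \ref{lem:metric}, $f\circ\exp(sZ)\in\C_{(i)}$ for small $s$. Differentiating in $s$ gives $Zf\in\C_{(i)}$. In particular, $Z$ is tangent to $N$.

The map $E$ is an analytic submersion from a neighborhood $M'$ of $N\times\{0\}$ in $N\times\R^p$ to $M$. Give $M'$ the weighting along $N$ for which $u_\alpha$ has weight $j_\alpha$. Let $\mathcal K$ be the coherent sheaf of analytic vector fields on $M'$ of filtration degree $0$. Let $\mathcal L$ be the sheaf of analytic vector fields on $M$ which, near each point of $N$, are $E$-related to a section of $\mathcal K$.

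\emph{Global sections of $\mathcal L$ belong to $\mf z$.} If $Z'\in\mathcal K$, then $Z'u_\alpha=O(\|u\|^{j_\alpha})$. Apply Gronwall's inequality to $\sum_\alpha u_\alpha^{2r!/j_\alpha}$. It shows that the flow of $Z'$ changes $\|u\|$ by a bounded factor. Now use \eqref{eq:nsw}.

\emph{The sheaf $\mathcal L$ is coherent.} Let $\mathcal Q$ be the quotient of the sheaf of analytic sections of $E^*TM$ by $dE(\mathcal K)$. It is coherent on $M'$. Let $(u)$ be the ideal generated by the $u_\alpha$. Since $E$ is a submersion and $\mathcal K$ contains all vector fields with coefficients in $(u)^r$, we have $(u)^r\mathcal Q=0$. So $\mathcal Q$ is supported on $N$, and we may regard it as an $\O_M$-module by means of $E$. As such it is coherent, because the successive quotients of the finite filtration $(u)^k\mathcal Q$ are coherent $\O_N$-modules. The sheaf $\mathcal L$ is the kernel of the $\O_M$-linear map $Z\mapsto Z\circ E$ into $\mathcal Q$.

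Now let $m\in N^\circ$. Choose $A$ and analytic weighted coordinates $x_a$ as in Lemma \ref{lem:box}. The functions $x_a\circ E$, together with the $u_\alpha$ for $\alpha\notin A$, are coordinates on $M'$ near $(m,0)$. Since $x_a\circ E=O(\|u\|^{w_a})$, they are weighted coordinates by Lemma \ref{lem:coord}. In these coordinates $E$ is a projection. Hence the vector fields $\p/\p x_a$ with $w_a=0$ lie in the stalk $\mathcal L_m$, and their values span $T_mN$. By Theorem A, so do the values of global sections of $\mathcal L$.
\end{proof}

\subsection{Construction of the deformation space}
Call a vector field on $M\times\R$ \emph{admissible} if it belongs to $\mf z$, or has the form $t^iX$ for a global analytic section $X$ of $\H_{-i}$, with $1\le i\le r$. Let $\J$ be the ideal sheaf on $M\times\R$ generated by all functions
\begin{equation}\label{eq:generators}
Z_q\cdots Z_1(t^lb_l),
\end{equation}
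where $q\ge0$, the $Z_\nu$ are admissible, and $b_l$ is the $l$-th coefficient of some equation. No choices enter this definition. By (ii), $\J$ is coherent, and it is preserved by all admissible vector fields. Each generator is a power of $t$ times a function on $M$, so $\J$ is also invariant under scaling of $t$.

The zero set of $\J$ is contained in $\{t=0\}$. Indeed, by Lemma \ref{lem:equation} some $b_l$ is non-zero. It vanishes to finite order at each point of $M$, and $t^rX$ is admissible for every analytic vector field $X$.

Let $\wt Y\to M\times\R$ be the principalization of $t\J$. It is an isomorphism over $t\ne0$. The ideal $\J\O_{\wt Y}$ is locally principal, and $t$ is locally a unit times a monomial $s_1^{k_1}\cdots s_l^{k_l}$ with $k_\nu\geq 1$. The admissible vector fields and the scaling action lift to $\wt Y$. The lifted vector fields annihilate $t$, so they are tangent to the hypersurfaces $s_\nu=0$.

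Now cut $\wt Y$ open along $t=0$, and keep the part where $t$ is positive. That is, let $\wh Y$ be the set of pairs consisting of a point of $\wt Y$ and a germ, at that point, of a local connected component of $\{t>0\}$. This is a manifold with corners, whose charts are the closed orthants $\{\pm s_\nu\ge0\}$ with $t>0$ on their interior. The map $\pi\colon\wh Y\to M\times[0,\infty)$ is proper. Condition (D1) holds by construction. So does (D2), since by Theorem A each section of $\H_{-i}$ is locally a smooth combination of global analytic ones. We define
\[ \D=\{y\in\wh Y\colon\ \phi\text{ is bounded on the interior near }y\}.\]
This also involves no choices.

\subsection{Proof of Theorem \ref{th:main}}
We first show that $\D$ is a deformation space. Since $\pi$ is proper, it suffices by Lemma \ref{lem:cont} to prove that $\phi_+(y)=0$ for all $y\in S\cap\p\wh Y$. Fix such a point, with $\pi(y)=(m,0)$. Then $m\in N$ and $\phi_-(y)=0$.
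\smallskip

\emph{Step 1: moving to a point where an equation is non-degenerate.} Let $e$ generate the pullback of $\J$ near $y$. One of the generators \eqref{eq:generators} is $e$ times a function that is non-zero at $y$. Fix this generator, together with its vector fields $Z_1,\ldots,Z_q$, its equation $(b_0,\ldots,b_k)$, and a gauge $\rho$ satisfying that equation. The functions
\[ c_j=t^jb_j/e,\qquad j=0,\ldots,k,\]
are analytic near $y$, and $Z_q\cdots Z_1(ec_l)/e$ is non-zero at $y$. Since the $Z_\nu$ preserve $\J$, the functions $(Z_\nu e)/e$ are analytic. By the Leibniz rule, there is thus a possibly empty subsequence $\nu_1<\cdots<\nu_h$ with $Z_{\nu_h}\cdots Z_{\nu_1}c_l(y)\ne0$. For small $v\in\R^q$ put
\[ T_v=\exp(v_1Z_1)\cdots\exp(v_qZ_q).\]
The non-zero number just found is a partial derivative of $v\mapsto c_l(T_vy)$ at $0$. Hence there are arbitrarily small $v$ with $c_l(T_vy)\neq0$.
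\smallskip

\emph{Step 2: the rescaled gauge has a limit there.} Let $y'=T_vy$ for such a $v$; this is again a boundary point. By \eqref{eq:equation}, the function $\psi=\rho/t$ satisfies $\sum_jc_j\psi^j=0$ on the interior near $y'$. Its limit values at $y'$ in $[0,\infty]$ are therefore roots of the non-zero polynomial $\sum_jc_j(y')\lambda^j$, or equal to $\infty$. So they form a finite set.

On the other hand, $y'$ has a basis of neighborhoods whose intersections with the interior are connected, and $\psi$ is continuous on the interior. The set of limit values is thus a nested intersection of compact connected sets, and so it is connected. Consequently $\psi$ has a limit at $y'$. Since $\rho\asymp d_N$ near $m$, we conclude that
\begin{equation}\label{eq:pm}
\phi_+(T_vy)\le C\,\phi_-(T_vy),
\end{equation}
with $C$ independent of $v$.
\smallskip

\emph{Step 3: moving back.} Over a neighborhood of $(m,0)$, the flow of $t^iX$ for a small time $s$ changes $\phi$ by at most $C|s|^{1/i}$. The flow of a vector field in $\mf z$ changes $\phi$ by a bounded factor. Enlarging $C$, we have on the interior near $y$, for all small $v$,
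\[ \phi\circ T_v\le C\phi+C|v|^{1/r},\qquad \phi\le C\,\phi\circ T_v+C|v|^{1/r}.\]
The first inequality gives $\phi_-(T_vy)\le C|v|^{1/r}$. By \eqref{eq:pm} and the second inequality, $\phi_+(y)\le(C^3+C)|v|^{1/r}$ for the values of $v$ from Step 1. These can be taken arbitrarily small, so $\phi_+(y)=0$. Thus $\D$ is a deformation space.
\smallskip

\emph{Step 4: the clean locus.} Let $m\in N^\circ$, and choose analytic weighted coordinates $x_a$ near $m$. By Proposition \ref{prop:properties}(a), the functions $\wt x_a=t^{-w_a}x_a$ extend smoothly to $\D$. So, over the complement of $N-N^\circ$, the identity of the interiors extends to a smooth map $\D\to\delta^+_\W$. It remains to show that it extends smoothly in the other direction as well, since the two maps are then mutually inverse by density.

Let $z\in\nu_\W|_m$. Choose admissible vector fields $Z_1,\ldots,Z_n$ as follows. By Lemma \ref{lem:z}, take elements of $\mf z$ whose values are a basis of $T_mN$. For each $i\ge1$, add vector fields $t^iX$ such that the values $X|_m$ give a basis of $F_{-i}/F_{-i+1}$. All of these extend to $\delta^+_\W$, tangent to the boundary. By \eqref{eq:lift}, their matrix of coefficients at $z$ is block triangular with invertible diagonal blocks. Hence they are a basis of $T_z\nu_\W$.

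Let $\gamma(t)$ be the arc in $\delta^+_\W$ along which the coordinates $\wt x_a$ are constant and equal to $\wt x_a(z)$. Then
\begin{equation}\label{eq:chart}
(v,t)\mapsto\exp(v_1Z_1)\cdots\exp(v_nZ_n)\,\gamma(t)
\end{equation}
is a local diffeomorphism from $\R^n\times[0,\infty)$ to $\delta^+_\W$, taking $0$ to $z$. The image of $\gamma$ in $M\times\R$ is the analytic arc $x_a=t^{w_a}\wt x_a(z)$. It lifts to an analytic arc in $\wt Y$, which stays in a single orthant for small $t>0$. So it lifts to a smooth arc in $\wh Y$.

With this lifted arc, and with the lifts of the $Z_\nu$ to $\wh Y$, formula \eqref{eq:chart} defines a smooth map into $\wh Y$. For $t>0$ it agrees with the original one. Thus the identity extends to a smooth map from a neighborhood of $z$ in $\delta^+_\W$ to $\wh Y$. By Lemma \ref{lem:box}, $\phi$ is bounded near $z$, so this map takes values in $\{\phi<\infty\}=\D$. This completes the proof.\qed

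\subsection{The sub-Riemannian distance}
We finish with a form of the ball-box theorem that holds along arbitrary analytic submanifolds. No equiregularity is assumed, and $N$ may have characteristic points.

\begin{corollary}
Let $X_1,\ldots,X_k$ be analytic vector fields on $M$ whose brackets of length at most $r$ span $TM$, and let $d_{CC}$ be their Carnot-Carath\'eodory distance. For every closed analytic submanifold $N$, there is a manifold with corners $B$ with interior $M-N$, mapping smoothly and properly to $M$, on which $d_{CC}(\cdot,N)$ is locally a monomial in the boundary coordinates times a positive continuous function.
\end{corollary}
\begin{proof}
Apply Theorem \ref{th:main} to the filtration generated by the brackets, and let $B$ and $\tau$ be as in Proposition \ref{prop:properties}(c). By \cite{nsw}, $d_{CC}(\cdot,N)\asymp d_N$. The proof of Lemma \ref{lem:cont} applies unchanged to $d_{CC}(\cdot,N)/t$, using controls for $X_1,\ldots,X_k$ only, measured by the essential supremum of their Euclidean norm. So this function extends continuously to $\D$, with zero set $S$. Restricting it to a section of $\D-S\to B$ shows that $d_{CC}(\cdot,N)/\tau$ is positive and continuous on $B$.
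\end{proof}

\begin{remark}
The distance $d_{CC}$ is not subanalytic in general, even from a point \cite{abck}. For this reason the construction applies resolution of singularities to gauges, and not to the distance itself.
\end{remark}

\begin{thebibliography}{99}

\bibitem{abck} A.~Agrachev, B.~Bonnard, M.~Chyba, and I.~Kupka, \emph{Sub-Riemannian sphere in Martinet flat case}, ESAIM Control Optim. Calc. Var. \textbf{2} (1997), 377--448.

\bibitem{amy} I.~Androulidakis, O.~Mohsen, and R.~Yuncken, \emph{A pseudodifferential calculus for maximally hypoelliptic operators and the Helffer-Nourrigat conjecture}, arXiv:2201.12060.

\bibitem{bellaiche} A.~Bella\"iche, \emph{The tangent space in sub-Riemannian geometry}, Sub-Riemannian geometry, Progr. Math. \textbf{144}, Birkh\"auser, 1996, pp.~1--78.

\bibitem{bel} A.~Belotto, \emph{Global resolution of singularities in $1$-dimensional foliated spaces}, arXiv:1211.2308.

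\bibitem{bm} E.~Bierstone and P.~Milman, \emph{Canonical desingularization in characteristic zero by blowing up the maximum strata of a local invariant}, Invent. Math. \textbf{128} (1997), 207--302.

\bibitem{bra} M.~Brais, \emph{Streamlining resolution of singularities with weighted blow-ups}, arXiv:2512.01859.

\bibitem{car} H.~Cartan, \emph{Vari\'et\'es analytiques r\'eelles et vari\'et\'es analytiques complexes}, Bull. Soc. Math. France \textbf{85} (1957), 77--99.

\bibitem{cp} W.~Choi and R.~Ponge, \emph{Tangent maps and tangent groupoid for Carnot manifolds}, arXiv:1510.05851.

\bibitem{df} J.~Deveney and D.~Finston, \emph{$G_a$ actions on $\mathbb{C}^3$ and $\mathbb{C}^7$}, Comm. Algebra \textbf{22} (1994), 6295--6302.

\bibitem{vey} E.~van Erp and R.~Yuncken, \emph{On the tangent groupoid of a filtered manifold}, Bull. Lond. Math. Soc. \textbf{49} (2017), 1000--1012.

\bibitem{fri} J.~Frisch, \emph{Points de platitude d'un morphisme d'espaces analytiques complexes}, Invent. Math. \textbf{4} (1967), 118--138.

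\bibitem{gra} H.~Grauert, \emph{On Levi's problem and the imbedding of real-analytic manifolds}, Ann. of Math. \textbf{68} (1958), 460--472.

\bibitem{hh} A.~R. Haj Saeedi Sadegh and N.~Higson, \emph{Euler-like vector fields, deformation spaces and manifolds with filtered structure}, Doc. Math. \textbf{23} (2018), 293--325.

\bibitem{leb} P.~Le Breton, \emph{Filtered deformations of Lie groupoids}, arXiv:2609.29331.

\bibitem{loi} Y.~Loizides, \emph{Weightings and Lie groupoids}, arXiv:2609.03731.

\bibitem{lm:wei} Y.~Loizides and E.~Meinrenken, \emph{Differential geometry of weightings}, Adv. Math. \textbf{424} (2023), arXiv:2010.01643.

\bibitem{lm} Y.~Loizides and E.~Meinrenken, \emph{Singular Lie filtrations and weightings}, arXiv:2201.00442.

\bibitem{me} E.~Meinrenken, \emph{An introduction to weightings along submanifolds}, arXiv:2601.10021.

\bibitem{moh} O.~Mohsen, \emph{Tangent groupoid and tangent cones in sub-Riemannian geometry}, arXiv:2212.01652.

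\bibitem{nsw} A.~Nagel, E.~M. Stein, and S.~Wainger, \emph{Balls and metrics defined by vector fields I: Basic properties}, Acta Math. \textbf{155} (1985), 103--147.

\bibitem{pal} R.~Palais, \emph{A global formulation of the Lie theory of transformation groups}, Mem. Amer. Math. Soc. \textbf{22} (1957).

\bibitem{rob} P.~Roberts, \emph{An infinitely generated symbolic blow-up in a power series ring and a new counterexample to Hilbert's fourteenth problem}, J. Algebra \textbf{132} (1990), 461--473.

\bibitem{sus} H.~Sussmann, \emph{Orbits of families of vector fields and integrability of distributions}, Trans. Amer. Math. Soc. \textbf{180} (1973), 171--188.

\bibitem{tev} J.~Tevelev, \emph{Compactifications of subvarieties of tori}, Amer. J. Math. \textbf{129} (2007), 1087--1104.

\bibitem{wlo} J.~W{\l}odarczyk, \emph{Resolution of singularities of analytic spaces}, Proceedings of G\"okova Geometry-Topology Conference 2008, pp.~31--63.

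\end{thebibliography}

\end{document}
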